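\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\bk}[2]{\langle#1|#2\rangle}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Verifying every pure entangled state with a single nonlinear witness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement witnesses are usually tailored to a state that is largely known in advance. In this work, we construct a single nonlinear witness that detects every entangled pure state of $N$ parties, in any finite dimensions, together with its weakly noisy versions. The witness uses $8(N-1)$ fixed local measurement settings, or $6(N-1)$ for qubits, and does not assume that the measured state is pure. We prove that at least $N+2$ settings are always needed, so that the linear scaling is optimal, and that for two qubits the exact minimum is six. For two parties, our eight settings also certify the full Schmidt rank. Finally, we show that $3N(N-1)+4$ local settings distinguish every pure state from all other states, pure or mixed. For a single system of dimension three or more, this lowers the known number of bases from five to the optimal four.
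\end{abstract}
\maketitle

{\it Introduction}: Most quantum information protocols rely on entanglement, and the effort needed to verify it grows quickly with the size of the system \cite{review}. A standard measure of this effort is the number of local settings, each of which assigns one orthonormal basis to every party \cite{few}.

Full tomography of $N$ qubits takes $3^N$ settings, and no test that decides the entanglement of every mixed state can avoid tomography \cite{Lu,quantumness}. Many sources, however, emit an unknown state that is nearly pure. If purity is simply assumed, the reduced states reveal the entanglement \cite{Yu}, but classical noise can then produce a false positive. One therefore wants a test that is sound for all states and conclusive for all pure ones.

Pure-state tomography is one route. Five fixed bases distinguish every pure state of a single system from all other states \cite{five}. For a composite system, these bases are not local. Local schemes exist for two and three qubits \cite{Ma}, and more generally by performing full tomography on all parties but one \cite{expanding}. The cost of the latter is linear in the dimension for two parties and exponential in $N$. Schemes with $2N+1$ local settings determine generic states of $N$ qubits, but not all states \cite{Wang}.

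Witnesses are the other route. Nonlinear witnesses detect more states than the linear ones from which they are built \cite{nonlinear,Arrazola}. Agnew {\it et al.}\ \cite{Agnew} used one to verify noisy states $(\ket{00}+e^{i\varphi}\ket{11})/\sqrt2$, encoded in orbital angular momentum (OAM), over a wide range of $\varphi$. They also proposed that two such witnesses cover all pure two-qubit states. Among later approaches, squared correlations identify all pure entangled states, but involve all $3^N$ Pauli settings or an average over random ones \cite{Tran}. Witnesses for unknown two-qubit states can be chosen adaptively \cite{Gruber}. A Schmidt rank $\chi$ can be certified with high probability from $\widetilde O(\chi^4)$ random settings, where the tilde hides logarithms of the dimension \cite{Yi}.

In this work, we show that the number of fixed local settings needed to verify every pure entangled state is proportional to $N$, whatever the local dimensions. We know of no earlier scheme for this task whose cost is polynomial in $N$. Our starting point is that measuring part of a pure state leaves the remainder pure. This fact is familiar from steering \cite{steering}, and Rudnicki {\it et al.}\ \cite{Rudnicki} derived a two-qubit criterion from conditional purities in two bases. We extend this idea to all systems and prove lower bounds that match it in scaling.

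\vspace{0.5cm}
{\it Theory}: Consider $N\ge2$ parties with dimensions $d_1,\dots,d_N\ge2$. A state is separable if it is a mixture of fully product states, and entangled otherwise. The statistics of a setting are the probabilities of all its joint outcomes. A witness is a function of the statistics that is nonnegative on all separable states. We call it {\it universal} if it is negative on every entangled pure state. The settings may depend on the dimensions, but not on the state or on earlier outcomes.

The witness of Ref.~\cite{Agnew} is not universal. With $q=\rho_{01,01}+\rho_{10,10}$, it simplifies to
\begin{equation}\label{old}
w_\infty=\frac{q}{4}-\frac{({\rm Re}\,\rho_{00,11})^2}{q},
\end{equation}
which cannot be negative at $\varphi=\pm\pi/2$. No processing of the data repairs this. In the settings $XX$, $YY$ and $ZZ$, which contain the measurements for both witnesses of Ref.~\cite{Agnew}, the state $(\ket{00}+i\ket{11})/\sqrt2$ has the same statistics as an equal mixture of $\ket{00}$ and $\ket{11}$.

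We instead measure how mixed one party remains once the others have been measured. For a positive operator $\tau$, let
\begin{equation}
L(\tau)=(\Tr\tau)^2-\Tr\tau^2,
\end{equation}
which vanishes exactly when $\tau$ has rank at most one. Each party is given a few {\it analysis bases} with the following property:
\begin{itemize}
\item[(P)] If two positive operators have the same statistics in these bases, and one of them has rank at most one, then they are equal.
\end{itemize}
Let $L_+(\tau)$ and $L_-(\tau)$ be the maximum and minimum of $L$ over all positive operators with the same statistics as $\tau$. Both are measurable, and $L_-\le L\le L_+$. By (P), both vanish if $L(\tau)=0$, and both are positive otherwise.

The measurement consists of $G=2(N-1)$ runs, labelled $g=0,\dots,G-1$. Run $g$ has the target party $j(g)=2+\lfloor g/2\rfloor$, so that every party except the first is the target twice. The target cycles through its analysis bases, while each other party measures in one {\it conditioning basis} that depends on $g$. Their joint outcome $y$ leaves the target in the unnormalised state $\rho_{g,y}=\bra{y}\rho\ket{y}$. The sum of these over $y$ is the reduced state $\rho_{j(g)}$. Our witness is
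\begin{equation}\label{witness}
w(\rho)=\sum_{g,y}L_+(\rho_{g,y})-\kappa\sum_{j=2}^N L_-(\rho_j),
\end{equation}
with a constant $\kappa>0$ given below. The inequality $w\ge0$ says that conditioning cannot purify the parts of a separable state in all runs at once.

\vspace{0.5cm}
{\it Measurement design}: For a qubit, the analysis bases are those of $X$, $Y$ and $Z$. Then $L_\pm=L$, and $w$ is a quadratic polynomial in the measured probabilities. For a party of dimension $d\ge3$, define
\begin{align}
Q&=\sum_{k=1}^{d-1}\sqrt{k/2}\,\bigl(\ket{k-1}\bra{k}+\ket{k}\bra{k-1}\bigr),\notag\\
\hat n&=\sum_{k=0}^{d-1}k\ket{k}\bra{k},\qquad E=\ket{d-1}\bra{d-1},
\end{align}
and $Q_t=e^{it\hat n}Qe^{-it\hat n}$. We use the eigenbases of
\begin{equation}\label{four}
Q+t^2\hat n,\qquad Q+E,\qquad Q_t,\qquad Q_t+E.
\end{equation}
We show in the supplementary information that these four bases satisfy (P) for all sufficiently small $t>0$, and that three bases never do. They modify the Hermite-polynomial bases of Refs.~\cite{Jaming,howmany}, to which Ref.~\cite{five} added a fifth basis in order to obtain (P).

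The conditioning basis of a party of dimension $d$ in run $g$ is the shifted Fourier basis
\begin{equation}\label{fourier}
\ket{y}_g=\frac1{\sqrt d}\sum_{k=0}^{d-1}e^{2\pi ik(y+g/G)/d}\ket{k},
\end{equation}
with $y=0,\dots,d-1$. For consecutive OAM modes, these are copies of the angular position basis that differ by a rotation of the beam. With $d_*=\max_jd_j$, we set
\begin{equation}\label{kappa}
\gamma=\frac2{d_*}\binom{2d_*-2}{d_*-1}^{-2}\sin^2\frac{\pi}{2G},\qquad
\kappa=\frac{\gamma^{N-1}}{G}.
\end{equation}
Each run takes at most four settings. The total is at most $8(N-1)$, and it is $6(N-1)$ if parties $2,\dots,N$ are qubits.

\vspace{0.5cm}
{\it Results}: Our main result is that {\it $w$ is a universal witness for every $N\ge2$ and all finite dimensions}. One half of this statement is immediate. For a pure state, every $\rho_{g,y}$ has rank at most one, so the first sum in equation (\ref{witness}) vanishes. If the state is entangled, at least two reduced states are mixed, so the second sum is positive and $w<0$. The other half, that $w\ge0$ for all separable states, is proved in the supplementary information, as are all the results below.

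Detection survives noise of any form. Let $\rho=p\ket{\psi}\bra{\psi}+(1-p)\nu$ for an arbitrary state $\nu$, and let $\psi_j$ be the reduced states of $\ket\psi$. Then
\begin{equation}\label{noise}
w(\rho)\le 2GK(1-p)-\frac{\kappa p^2}{K}\sum_{j=2}^NL(\psi_j).
\end{equation}
The constant $K$ depends only on the analysis bases, and $K=1$ for qubits.

For two parties, the same eight settings also certify the dimensionality of the entanglement. If $\ket\psi$ has Schmidt rank $\chi$, then no state of Schmidt number below $\chi$ reproduces its statistics.

The scaling with $N$ cannot be improved. {\it For any $N+1$ local settings, in any dimensions, some Greenberger--Horne--Zeilinger (GHZ) state has exactly the statistics of a separable state.} The least number $m$ of settings that admits a universal witness therefore satisfies
\begin{equation}\label{bounds}
N+2\le m\le 8(N-1).
\end{equation}

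For two qubits we obtain the exact value, $m=6$. {\it For any five local settings, some maximally entangled two-qubit state has exactly the statistics of a separable state.} The closest earlier statement is that four product bases cannot distinguish all maximally entangled states from one another \cite{howmany}.

Our six settings for two qubits are $\{X,Y\}\otimes\{X,Y,Z\}$, and they admit a simpler witness. Let $\tilde\rho$ be the Pauli expansion of $\rho$ with the terms containing $Z$ on the first qubit deleted. This is the average of $\rho$ and a partial transpose of $\rho$, a symmetrisation known from quantum key distribution \cite{Curty}. Its lowest eigenvalue is a witness. It detects every pure state of concurrence $C$, mixed with white noise, whenever
\begin{equation}\label{threshold}
p>\frac1{1+C^2}.
\end{equation}
In particular, $p>1/2$ suffices for every maximally entangled state, whatever its phase and local bases.

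Lastly, a quadratic number of settings verifies much more. {\it There are $3N(N-1)+4$ local settings, or $N^2+N+1$ for qubits, in which no pure state shares its statistics with any other state, pure or mixed.} Consequently, minus the distance from the measured statistics to those of the biseparable states is a single witness that detects every pure state with genuine multipartite entanglement.

\vspace{0.5cm}
{\it Discussion}: We have minimised the number of settings and not the number of copies of the state. For large systems, $\kappa$ is very small, and so is the noise tolerance guaranteed by equation (\ref{noise}). Some loss with $N$ is unavoidable. For any $m$ settings on $N$ qubits, some GHZ state has statistics within total $\ell_1$ distance $m(\pi/4)^N$ of those of a separable state. We have not estimated $K$ for $d\ge3$, or how small $t$ must be. Using the five bases of Ref.~\cite{five} instead gives a fully explicit witness with $10(N-1)$ settings.

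When the form of the state is known, less is needed. For the family studied in Ref.~\cite{Agnew}, let $\ket\theta=(\ket0+e^{i\theta}\ket1)/\sqrt2$. The probability $\bra{\theta\theta}\rho\ket{\theta\theta}$ is a trigonometric polynomial of degree two with top coefficient $\rho_{00,11}/4$, so five angles determine $\rho_{00,11}$. Projections onto $\ket{01}$ and $\ket{10}$ then complete the partial-transpose test $|\rho_{00,11}|^2\le\rho_{01,01}\rho_{10,10}$. These seven projectors, one fewer than in Ref.~\cite{Agnew}, detect every entangled mixture of $\alpha\ket{00}+\beta\ket{11}$ with white noise.

Two questions remain open. The first is the exact value of $m$ beyond two qubits; for two parties it lies between four and eight. The second is whether genuine multipartite entanglement can also be verified with $O(N)$ settings.

\vspace{0.5cm}
{\it Conclusions}: A single nonlinear witness can verify the entanglement of every pure state, with no knowledge of the state and no assumption of purity. The number of local settings that this requires is linear in the number of parties and bounded independently of their dimensions. For two qubits it is exactly six. These results may be useful for sources whose phases or local bases are not under control.

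\vspace{0.5cm}
{\it Methods}: All results are analytical and refer to exact probabilities. For $d\ge3$, each value of $L_\pm$ is an optimisation over the states of one party, so the joint state is never reconstructed. With finite statistics, the optimisations can be taken over confidence regions, which can only raise $w$.

\section{Supplementary Information}

{\it The earlier witness}: Equation (3) of Ref.~\cite{Agnew} reads
\[
w_\infty=w_L-w_L^2-w_L^2\frac{(1-u)^2}{1-u^2}=w_L-\frac{2w_L^2}{1+u},
\]
where $u=-\langle ZZ\rangle=2q-1$ and $w_L=q/2-{\rm Re}\,\rho_{00,11}$. Substitution gives equation (\ref{old}).

\vspace{0.5cm}
{\it Four analysis bases}: The difference of the two operators in (P), taken in the appropriate order, has at most one positive eigenvalue. It therefore suffices to show that, for small $t$, no nonzero Hermitian matrix with at most one positive eigenvalue has zero diagonal in all four bases (\ref{four}). The argument combines two classical ideas: density and current determine a wave function \cite{Gale}, and the density bounds the kinetic energy from below \cite{HO}.

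Suppose that such matrices $H_t$, of unit norm, exist along a sequence $t\to0$. A subsequence converges to a matrix $H\ne0$ with at most one positive eigenvalue. Each $H_t$ is orthogonal to the four matrices (\ref{four}), and
\[
t^2\hat n=(Q+t^2\hat n)-(Q+E)-Q_t+(Q_t+E).
\]
Hence $\Tr(H\hat n)=0$.

Let $h_k(x)$ be the oscillator eigenfunctions, and put $\ket x=\sum_{k<d}h_k(x)\ket k$. They obey
\[
xh_k=\sqrt{(k+1)/2}\,h_{k+1}+\sqrt{k/2}\,h_{k-1}.
\]
The first $d-1$ rows of the eigenvalue equation thus force any eigenvector of $Q$ or $Q+E$ with eigenvalue $x$ to be proportional to $\ket x$. Both spectra are therefore simple. They are also disjoint: a common eigenvalue would give $E\ket x=0$, and the rows of $Q\ket x=x\ket x$, read from the last upwards, would give $\ket x=0$. We thus have $2d$ distinct eigenvalues, which we call nodes.

Define $f_H(x,s)=\bra xe^{-is\hat n}He^{is\hat n}\ket x$. This is $e^{-x^2}$ times a polynomial in $x$ of degree at most $2d-2$, so it is fixed by its values at the nodes. The last two bases give $f_{H_t}(x,t)=0$ at the nodes, and hence for all $x$. The eigenprojectors of $Q+t^2\hat n$ differ from those of $Q$ by $O(t^2)$. The first two bases therefore give $f_{H_t}(x,0)=O(t^2)$ at the nodes, and hence at each $x$. Taylor's formula yields $\partial_sf_{H_t}(x,0)=O(t)$, and in the limit
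\begin{equation}\label{limit}
f_H(x,0)=\partial_sf_H(x,0)=0\quad\text{for all }x.
\end{equation}

Write $H=\ket u\bra u-\sum_l\ket{v_l}\bra{v_l}$, with wave functions $u(x)=\bk xu$ and $v_l(x)=\bk x{v_l}$. On these functions, $\hat n$ acts as $(-\partial_x^2+x^2-1)/2$. The first condition in equation (\ref{limit}) gives
\begin{equation}\label{density}
\sum_l|v_l|^2=|u|^2,
\end{equation}
so $u\ne0$, as otherwise $H=0$. By the continuity equation, the second condition says that ${\rm Im}(\bar uu'-\sum_l\bar v_lv_l')$ is constant in $x$. This constant is zero, because the functions decay at infinity. Together with the derivative of equation (\ref{density}), this gives $\sum_l\bar v_lv_l'=\bar uu'$. Away from the finitely many zeros of $u$, it follows that
\[
\sum_l\Bigl|v_l'-\frac{u'}{u}v_l\Bigr|^2=\sum_l|v_l'|^2-|u'|^2 .
\]
By equation (\ref{density}), the integral of the right side is $-2\Tr(H\hat n)=0$. Each rational function $v_l/u$ is therefore constant. Equation (\ref{density}) now gives $H=0$, a contradiction.

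Four is optimal. For $d=3$ and $d\ge5$, three bases cannot even distinguish all pure states from one another \cite{howmany}. For $d=4$, the Hermitian matrices with zero diagonal in three bases form a real space of dimension at least six. A real space of $4\times4$ Hermitian matrices whose nonzero elements are all invertible has dimension at most five \cite{ALP}. Our space thus contains a nonzero singular matrix. Its positive or its negative part has rank at most one, and these two parts violate (P).

\vspace{0.5cm}
{\it Conditioning bases}: For unit vectors $a,a'$ of one party, define the collision probability
\[
c_g(a,a')=\sum_y|\bk ya|^2\,|\bk y{a'}|^2
\]
in the basis (\ref{fourier}). We claim that
\begin{equation}\label{collision}
c_g(a,a')+c_h(a,a')\ge2\gamma\quad\text{for }g\ne h.
\end{equation}
Let $A(z)=\sum_ka_kz^k$ and $B(z)=\sum_ka'_kz^k$. Write $R=AB=R_0+z^dR_1$, with $R_0$ and $R_1$ of degree below $d$. Put $\omega_g=e^{-2\pi ig/G}$, and let $\|\cdot\|$ be the Euclidean norm of the coefficients. Parseval's identity gives
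\[
c_g=\frac1{d^2}\sum_{z^d=\omega_g}|R(z)|^2=\frac1d\|R_0+\omega_gR_1\|^2 .
\]
Since $|\omega_g+\omega_h|\le2\cos(\pi/G)$, we obtain
\[
c_g+c_h\ge\frac{2-|\omega_g+\omega_h|}{d}\|R\|^2\ge\frac4d\sin^2\!\frac\pi{2G}\,\|R\|^2 .
\]
The Mahler measure $\mathcal M$, the geometric mean of a polynomial's modulus on the unit circle, is multiplicative. It satisfies $\mathcal M(R)\le\|R\|$ and $|a_k|\le\binom{d-1}k\mathcal M(A)$ \cite{Mahler}. Squaring and summing the latter gives $\mathcal M(A)^2\ge\binom{2d-2}{d-1}^{-1}$, and likewise for $B$. Hence $\|R\|\ge\binom{2d-2}{d-1}^{-1}$, which proves equation (\ref{collision}) because $d\le d_*$.

\vspace{0.5cm}
{\it Validity of the witness}: Let $\rho=\sum_\lambda p_\lambda\bigotimes_i\ket{a_i^\lambda}\bra{a_i^\lambda}$ be separable. Since $L_-\le L\le L_+$, it suffices to prove $w\ge0$ with $L$ in place of $L_\pm$. With $\delta_j^{\lambda\mu}=1-|\bk{a_j^\lambda}{a_j^\mu}|^2$, direct expansion gives
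\begin{align*}
L(\rho_j)&=\sum_{\lambda,\mu}p_\lambda p_\mu\,\delta_j^{\lambda\mu},\\
\sum_yL(\rho_{g,y})&=\sum_{\lambda,\mu}p_\lambda p_\mu\,\delta_{j(g)}^{\lambda\mu}\prod_{i\ne j(g)}c_g(a_i^\lambda,a_i^\mu).
\end{align*}
It is therefore enough to show, for any two product vectors $\bigotimes_ia_i$ and $\bigotimes_ia_i'$, that
\begin{equation}\label{pair}
\sum_g\delta_{j(g)}\prod_{i\ne j(g)}c_g(a_i,a_i')\ge\kappa\sum_{j=2}^N\delta_j .
\end{equation}

Say that party $i\ne j(g)$ {\it blocks} run $g$ if $c_g(a_i,a_i')<\gamma$. An unblocked run contributes at least $\gamma^{N-1}\delta_{j(g)}$ to the left side. By equation (\ref{collision}), each party blocks at most one run. A party that blocks a run has $\delta_i>1/2$, because the Cauchy--Schwarz inequality gives $|\bk{a_i}{a_i'}|^2\le d_ic_g<d_*\gamma<1/2$.

Let $S=\{j\ge2:\delta_j>1/2\}$, so that only party 1 and the members of $S$ can block. If $S$ is empty, at most one run is blocked. Every target then keeps an unblocked run, and equation (\ref{pair}) follows.

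Otherwise, consider the $2|S|$ runs whose target lies in $S$. If $|S|=1$, only party 1 can block them, so one is unblocked. If $|S|\ge2$, at most $|S|+1<2|S|$ are blocked, so again one is unblocked. That run contributes at least $\gamma^{N-1}/2=\kappa(N-1)$, which is at least the right side of equation (\ref{pair}). This completes the proof.

\vspace{0.5cm}
{\it Noise}: We first find $K$ such that $L(\tau')\le KL(\tau)$ whenever $\tau$ and $\tau'$ have the same statistics. For qubits, $K=1$. For the four bases, let $\mathcal P$ map a matrix to its four diagonals. By the result above and compactness, as in Ref.~\cite{five}, there is a constant $b$ with $\|H\|_1\le b\|\mathcal P(H)\|_1$ for all $H$ with at most one positive eigenvalue.

Normalise $\tau$ to unit trace, and let $\Pi$ project onto an eigenvector with the largest eigenvalue $1-\epsilon$. Then $\|\Pi-\tau\|_1=2\epsilon\le2L(\tau)$. Also $L(\tau')\le2(1-\Tr\Pi\tau')\le\|\Pi-\tau'\|_1$. Hence
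\[
L(\tau')\le b\|\mathcal P(\Pi-\tau)\|_1\le8b\,L(\tau).
\]
Taking the largest constant $K$ over the parties gives $L_+\le KL$ and $L_-\ge L/K$.

For $\rho=p\ket\psi\bra\psi+(1-p)\nu$, expanding $L$ gives $L(\rho_j)\ge p^2L(\psi_j)$. Since $\psi_{g,y}$ has rank at most one,
\[
L(\rho_{g,y})\le(\Tr\rho_{g,y})^2-(p\Tr\psi_{g,y})^2\le2(1-p)\Tr\nu_{g,y}.
\]
Summing over $y$ and $g$ proves equation (\ref{noise}).

\vspace{0.5cm}
{\it Schmidt number}: Let $N=2$, and let $\rho$ have the statistics of $\ket\psi$. By (P), $\rho_{g,y}=\psi_{g,y}$ for all $g$ and $y$. Take any $\ket\phi\ne0$ in the range of $\rho$, and regard $\phi$ and $\psi$ as $d_1\times d_2$ matrices. For every vector $\ket y$ of either conditioning basis, $\bra y\phi=t_y\bra y\psi$ for some number $t_y$.

If $\phi$ had lower rank than $\psi$, there would be a column vector $\xi$ with $\phi\xi=0$ and $a=\psi\xi\ne0$. Choose $\xi'$ with $a'=\phi\xi'\ne0$. If $t_y\ne0$ then $\bk ya=0$, and if $t_y=0$ then $\bk y{a'}=0$. Thus $c_0(a,a')=c_1(a,a')=0$, contradicting equation (\ref{collision}). Every vector in every decomposition of $\rho$ therefore has Schmidt rank at least $\chi$.

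\vspace{0.5cm}
{\it Lower bound for $N$ parties}: Take any $N+1$ settings. For each party $j$, let $a_j$ be one of its basis vectors in setting $j$. Choose the phases of its basis vectors in setting $N+1$ so that $a_j$ has real coordinates in that basis. Let $a_j'$ be a unit vector orthogonal to $a_j$ whose coordinates are also real. Compare the GHZ state $(\bigotimes_ja_j+i\bigotimes_ja_j')/\sqrt2$ with the equal mixture of its two terms. Their probabilities for an outcome $y$ differ by
\begin{equation}\label{ghz}
{\rm Im}\prod_j\bk{y_j}{a_j}\bk{a_j'}{y_j}.
\end{equation}
In setting $j\le N$, the $j$th factor vanishes for every outcome. In setting $N+1$, every factor is real. The statistics are thus identical.

For the bound quoted in the Discussion, draw each qubit state $a_j$ uniformly and independently, with $a_j'\perp a_j$. In one setting, the absolute values of (\ref{ghz}) sum to at most $\prod_j\sin\vartheta_j$, where $\vartheta_j$ is the Bloch angle between $a_j$ and the measured axis. This product has mean $(\pi/4)^N$, and summing over the $m$ settings gives the claim.

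\vspace{0.5cm}
{\it Two qubits}: Take five settings with Bloch axes $\vec\alpha_s$ and $\vec\beta_s$. The real $3\times3$ matrices $T$ with $\vec\alpha_s\cdot T\vec\beta_s=0$ for all $s$ include a four-dimensional space, whose unit sphere is $S^3$. We claim that some $T$ on this sphere has its two largest singular values equal.

If not, the leading pair of unit singular vectors $\pm(\vec u,\vec v)$ defines a double cover of $S^3$. As $S^3$ is simply connected, we can choose $\vec u(T)$ and $\vec v(T)$ continuously. Then
\[
\bigl(\vec u(-T),\vec v(-T)\bigr)=\pm\bigl(-\vec u(T),\vec v(T)\bigr),
\]
with a sign that is constant by connectedness. One of $\vec u$ and $\vec v$ is thus a continuous odd map from $S^3$ to $S^2$, which contradicts the Borsuk--Ulam theorem.

Rescale this $T$, and choose its sign so that $\det T\le0$. After local rotations, $T={\rm diag}(1,-1,\zeta)$ with $0\le\zeta\le1$. In these local bases, $(\ket{00}+\ket{11})/\sqrt2$ has correlation matrix ${\rm diag}(1,-1,1)$. The state $[\openone+(1-\zeta)Z\otimes Z]/4$ is separable, being diagonal in a product basis, and has correlation matrix ${\rm diag}(0,0,1-\zeta)$. Both states have maximally mixed marginals, and their correlation matrices differ by $T$. They therefore have the same statistics in all five settings.

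To derive equation (\ref{threshold}), choose a basis of the first qubit in which the reflection $Z\to-Z$ is transposition. Then $\tilde\rho=(\rho+\rho^{T_1})/2$, which is positive for separable $\rho$. Write $\ket\psi=(\openone\otimes M)\ket\Omega$ with $\ket\Omega=\ket{00}+\ket{11}$, so that $C=2|\det M|$. With $F$ the swap operator,
\[
\tilde\psi=\tfrac12(\openone\otimes M)\bigl(\ket\Omega\bra\Omega+F\bigr)(\openone\otimes M^\dagger).
\]
The vector $\ket\eta=(\openone\otimes M^\dagger)^{-1}(\ket{01}-\ket{10})$ has $\bra\eta\tilde\psi\ket\eta=-1$ and $\bk\eta\eta=4/C^2$. With white noise, the lowest eigenvalue of $\tilde\rho$ is therefore at most $(1-p-pC^2)/4$.

\vspace{0.5cm}
{\it Determining the state}: We first prove an uncertainty relation. Take $r$ settings on $n$ parties, with all bases drawn independently from the Haar measure. Put $D=\prod_id_i$ and $\Delta=\sum_i(1-1/d_i)$. We claim that, with probability one, every set of more than $D\Delta$ of the $rD$ outcome vectors spans the whole space.

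Fix such a set of labels, each consisting of a setting and an outcome. Spanning means that some minor is nonzero. A minor is a real-analytic function on a connected group, so it suffices to find one choice of bases that works. We use induction on $n$, the case $n=0$ being trivial.

Put $D'=D/d_1$. In each setting, split the labels into $d_1$ groups according to the first party's outcome. Each group has between $0$ and $D'$ members. Treating the settings in turn, distribute the groups among $d_1$ bins, one group per bin, giving larger groups to the bins that are currently lighter. Two bin loads then never differ by more than $D'$. Each bin therefore ends with more than
\[
\frac{D\Delta-(d_1-1)D'}{d_1}=D'\sum_{i\ge2}(1-1/d_i)
\]
labels, which are distinct as labels for the other parties. In each setting, let the first party's basis be the permutation of the computational basis that assigns $\ket k$ to the group in bin $k$. By induction, almost every choice of the remaining bases makes each bin $k$ span $\ket k\otimes\mathbb C^{D'}$. This proves the claim.

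It follows that a nonzero vector is orthogonal to at most $D\Delta$ outcome vectors. If $r>2\Delta$, any two nonzero vectors thus both have nonzero overlap with some outcome vector. We may take $r=2n$ in general, and $r=n+1$ for qubits. Call the resulting settings $\mathcal C_1,\dots,\mathcal C_r$.

Now suppose that a family $\mathcal S$ of settings on $n$ parties has property (P), and add a party with analysis bases $\mathcal B_1,\mathcal B_2,\dots$. Measure $\mathcal B_1$ together with each setting in $\mathcal S$, and each other analysis basis together with each $\mathcal C_s$. Let $\rho\ge0$ have the statistics of $\ket\psi=\sum_k\ket k\ket{\psi^k}$, where $\ket k$ runs over $\mathcal B_1$. The first group of settings gives $\bra k\rho\ket k=\ket{\psi^k}\bra{\psi^k}$. Positivity then forces
\[
\bra k\rho\ket l=\Gamma_{kl}\ket{\psi^k}\bra{\psi^l}
\]
for some numbers $\Gamma_{kl}$.

As the diagonal blocks agree, so do the statistics of $\mathcal B_1$ with each $\mathcal C_s$. For every outcome $y$ of every $\mathcal C_s$, the operator $\bra y\rho\ket y$ therefore has the statistics of $\bk y\psi\bk\psi y$ in all the analysis bases. By (P), the two are equal, that is,
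\[
(\Gamma_{kl}-1)\bk y{\psi^k}\bk{\psi^l}y=0 .
\]
If $\psi^k$ and $\psi^l$ are nonzero, some $y$ overlaps both, so $\Gamma_{kl}=1$. Hence $\rho=\ket\psi\bra\psi$, and (P) holds for $n+1$ parties.

Starting from one party, the number of settings is at most
\[
4+\sum_{n=1}^{N-1}3\cdot2n=3N(N-1)+4 .
\]
For qubits, it is $3+\sum_{n=1}^{N-1}2(n+1)=N^2+N+1$.

\end{document}
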